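# Ultra-small quantum networks from exact states of a disordered magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entanglement in a lattice of spins can serve as the links of a quantum communication network whose nodes are regions of the lattice. Numerical work by Chepuri and Kovács, based on a renormalization approximation, indicates that disks in the random transverse-field Ising model form scale-free networks with path lengths of order $\ln N$. Here, we prove a stronger result for the exact ground state, at any field strength including the critical one, and for thermal states at low temperature. For every degree exponent $2<\gamma<3$, we construct a scale-free, disassortative and hierarchically clustered network with a bounded average number of spins per node. Its typical path length is $2\ln\ln N/|\ln(\gamma-2)|+O(1)$. From a single copy of the state, typical pairs of nodes obtain a Bell pair whose fidelity does not decay with $N$. We also prove that this path length is optimal up to the additive constant, among all layouts with short-range links and the same power-law bound on node perimeters. Power-law disk packings with short-range links cannot go below order $\ln N$.

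## 1. Introduction

A quantum internet would distribute entanglement between distant users for cryptography, computation and sensing [1]. Its nodes hold qubits, and its links are entangled pairs shared by two nodes. Remote nodes are connected by entanglement swapping along a path. Every link on the path is consumed and contributes its noise, so short paths are valuable.

Short paths are typical of complex networks with a degree distribution $P(k)\propto k^{-\gamma}$, where $2<\gamma<3$. Random networks of this kind with $N$ nodes are *ultra-small* [2]. Their typical distance stays within a bounded amount of

$$D_N=\frac{2\ln\ln N}{|\ln(\gamma-2)|}\tag{1}$$

[3]. However, these networks ignore space. In fiber-based models, where losses limit the length of links, even the small-world property fails [4].

Chepuri and Kovács [5] proposed to obtain complexity from spatially extended nodes. They packed disks with power-law radii on the lattice of the two-dimensional random transverse-field Ising model (RTIM), and linked two disks when they shared a spin cluster that met no other disk. Their simulations showed a heavy-tailed degree distribution, disassortativity, hierarchical clustering and path lengths consistent with $\ln N$. The clusters came from the strong disorder renormalization group (SDRG), which is approximate at the short scales where most links form. This leaves open whether the exact state supports such a network, and how short its paths can be.

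Several related results are known. Self-similar disk packings have scale-free contact networks [6], and degree heterogeneity also emerges from packing other extended nodes [7]. Closest to our geometry are Poisson models of long, *overlapping* grains. Hilário and Ungaretti found doubly logarithmic distances in such a model [8], and Gracar and Korfhage obtained the leading constant of Eq. (1) [9]. Those grains connect by crossing, which disjoint regions of a planar lattice cannot do. On the quantum side, Radicchi showed that multipath protocols through hubs sustain communication on non-spatial scale-free networks [10]. Harley and König achieved one-shot long-range entanglement on a planar grid of noisy, constant-size devices [11]. Both works take the elementary links or gates as given.

In this paper, we settle both questions. The improvement over Ref. [5] is as follows.

| | Ref. [5] | This work |
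|---|---|---|
| Method | Simulation | Proof |
| State | SDRG ground state | Exact ground or low-temperature state |
| Links | Shared clusters | Bell pairs distilled from one copy |
| Spins used | About $N^{2/(\gamma-1)}$ | Order $N$ |
| Typical distance | Consistent with $\ln N$ | $D_N+O(1)$, optimal |

Section 2 constructs the links and the nodes. Section 3 establishes the properties of the network and the lower bounds on path length. Section 4 discusses the limits of these results.

## 2. Quantum network construction

We first show that neighboring regions can distill Bell pairs in proportion to the length of their contact. We then tile the lattice with rectangles arranged in nested ladders. Throughout, $c$ and $C$ are positive constants that do not depend on the system size and may change from line to line. We write $f\asymp g$ when $cg\le f\le Cg$.

The Hamiltonian on an $L\times L$ square lattice is

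$$\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i^x\sigma_j^x-\sum_i h_i\sigma_i^z .\tag{2}$$

All couplings and fields are independent and non-negative, with one distribution for the $J_{ij}$ and one for the $h_i$. We assume only that neither is identically zero, and that $\Pr(J_{ij}<y)>0$ for every $y>0$. This covers the fixed-$h$, box-$h$ and diluted models of Ref. [5], at any nonzero field.

The state $\rho$ is the Gibbs state at temperature $T$, or any ground state if $T=0$. The nodes know the disorder sample. They can apply fast, ideal operations to their own spins and local ancillas, and can communicate classically.

### Links

Consider a bond $e=\langle ij\rangle$ and its Hamiltonian $\mathcal H_e=-J_{ij}\sigma_i^x\sigma_j^x-h_i\sigma_i^z-h_j\sigma_j^z$. In the $\sigma^z$ basis, its ground state is

$$|0_e\rangle=\cos\varphi\,|{\uparrow\uparrow}\rangle+\sin\varphi\,|{\downarrow\downarrow}\rangle,\qquad \tan2\varphi=\frac{J_{ij}}{h_i+h_j}.$$

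Its gap is $\sqrt{J_{ij}^2+(h_i+h_j)^2}-\sqrt{J_{ij}^2+(h_i-h_j)^2}$.

Fix a compact interval $I\subset(0,\infty)$ that has positive probability under both distributions. There are constants $\Delta,\lambda>0$ such that the gap is at least $\Delta$, and $2\sin^2\varphi\ge\lambda$, whenever $J_{ij},h_i,h_j\in I$. Set

$$x=10^{-4}\lambda,\qquad \kappa=\frac{x\Delta}{3},\qquad T_0=\frac{\Delta}{3\ln(3/x^2)} .\tag{3}$$

We call $e$ a *dimer* if $J_{ij},h_i,h_j\in I$ and the six adjacent couplings sum to at most $\kappa$. This has a fixed probability $p>0$.

Dimers remain coupled to a magnet that may be gapless, so their excitations can be correlated over long distances. The first lemma controls these correlations. Write $P_e=|0_e\rangle\langle0_e|$, $Q_e=1-P_e$ and $Q_S=\prod_{e\in S}Q_e$.

**Lemma 1.** *Let $T\le T_0$, and let $\mathcal D$ be a set of $n$ disjoint dimers, no two of which are joined by a bond. Then $\mathrm{Tr}(\rho Q_S)\le x^{2|S|}$ for every $S\subseteq\mathcal D$. Moreover, the reduced state obeys the operator inequality*

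$$\rho_{\mathcal D}\le(1+x)^n\bigotimes_{e\in\mathcal D}(P_e+xQ_e).\tag{4}$$

*Proof.* Put $\pi_S=\mathrm{Tr}(\rho Q_S)$. Label the excited states of each dimer by $1,2,3$. For $\alpha\in\{1,2,3\}^S$, let $A_\alpha=\bigotimes_{e\in S}|0_e\rangle\langle\alpha_e|$, so that $\sum_\alpha A_\alpha^\dagger A_\alpha=Q_S$. We bound

$$\Omega=\sum_\alpha\mathrm{Tr}\big(\rho A_\alpha^\dagger[\mathcal H,A_\alpha]\big)$$

from both sides.

The lower bound is the energy–entropy balance inequality [12]. In an eigenbasis of $\mathcal H$ with Gibbs weights $p_\nu$,

$$\Omega=T\sum_{\alpha,\nu,\nu'}p_\nu|\langle\nu'|A_\alpha|\nu\rangle|^2\ln\frac{p_\nu}{p_{\nu'}}\ \ge\ T\pi_S\ln\frac{\pi_S}{3^{|S|}}.\tag{5}$$

Here we used the log-sum inequality and $\sum_\alpha A_\alpha A_\alpha^\dagger\le3^{|S|}$. At $T=0$, the variational principle gives $\Omega\ge0$, so the same bound holds.

For the upper bound, let $V_e$ be the sum of the six bond terms adjacent to $e$. It has norm at most $\kappa$ and acts on no other dimer of $\mathcal D$. Only the terms $\mathcal H_e$ and $V_e$ with $e\in S$ contribute to the commutator. The gap gives

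$$\sum_\alpha A_\alpha^\dagger[\mathcal H_e,A_\alpha]\le-\Delta Q_S .$$

Since $\langle0_e|\sigma^x|0_e\rangle=0$ for either spin of $e$, we have $A_\alpha^\dagger V_eA_\alpha=0$. Therefore

$$\sum_\alpha A_\alpha^\dagger[V_e,A_\alpha]=-Q_SV_e=-Q_SV_eQ_{S\setminus e}.$$

The Cauchy–Schwarz inequality now yields

$$\Omega\le-|S|\Delta\,\pi_S+\kappa\sum_{e\in S}\sqrt{\pi_S\,\pi_{S\setminus e}}.\tag{6}$$

Suppose that $S$ is a minimal set with $\pi_S>x^{2|S|}$. It is nonempty, and $\pi_{S\setminus e}<\pi_S/x^2$ for each $e\in S$. Dividing Eqs. (5) and (6) by $|S|\pi_S$ gives

$$\Delta\le\kappa/x+T\ln(3/x^2)\le2\Delta/3,$$

which is a contradiction.

To prove Eq. (4), use the projectors $R_S=Q_S\prod_{e\in\mathcal D\setminus S}P_e$, which sum to the identity. They satisfy $\|\rho_{\mathcal D}^{1/2}R_S\|^2\le\pi_S\le x^{2|S|}$. For any vector $\psi$, the triangle and Cauchy–Schwarz inequalities give

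$$\|\rho_{\mathcal D}^{1/2}\psi\|^2\le\Big(\sum_Sx^{|S|}\|R_S\psi\|\Big)^2\le(1+x)^n\sum_Sx^{|S|}\|R_S\psi\|^2 .$$

This is Eq. (4). ∎

We can now apply standard distillation tools to a single copy of $\rho$. These are local filtering [13] and teleportation of an encoded state [14]. We also use the Calderbank–Shor bound [15], by which codes on $m$ qubits that correct $t$ errors exist at asymptotic rate $1-2H_2(2t/m)$, where $H_2$ is the binary entropy. In particular, for large $m$ there is a code that stores $\lfloor m/2\rfloor$ qubits and corrects $\lfloor m/100\rfloor$ arbitrary errors.

**Lemma 2.** *In the setting of Lemma 1, let two nodes each hold one spin of every dimer in $\mathcal D$. If $n$ is large, they can produce at least $\lambda n/5$ Bell pairs with joint fidelity at least $1-2e^{-\lambda n/500}$.*

*Proof.* The first node applies the filter $\sqrt{\lambda/2}\,\mathrm{diag}(1/\cos\varphi,1/\sin\varphi)$ to each of its spins. On $|0_e\rangle$, this succeeds with probability $\lambda$ and leaves a Bell pair. The nodes keep the first $m=\lfloor\lambda n/2\rfloor$ successes, and abort if there are fewer. The first node then prepares $\lfloor m/2\rfloor$ local Bell pairs, encodes one half of each in the code above, and teleports the $m$ code qubits. The second node decodes.

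Let $0\le F\le1$ be the measurement operator for the event that the protocol aborts, or that its output fails the projection onto the target Bell pairs.

Take as input the product state $R_S/3^{|S|}$ with $|S|\le\lambda n/300$. At least $3n/4$ dimers are in their ground state, so a Chernoff bound limits the abort probability to $e^{-\lambda n/24}$. Otherwise, at most $|S|$ code qubits are damaged and the output is exact. For larger $S$ we use $F\le1\le e^{|S|-\lambda n/300}$. Equation (4) then gives

$$\begin{aligned}\mathrm{Tr}(\rho_{\mathcal D}F)&\le(1+x)^n\sum_S(3x)^{|S|}\big(e^{-\lambda n/24}+e^{|S|-\lambda n/300}\big)\\&\le e^{10xn}\big(e^{-\lambda n/24}+e^{-\lambda n/300}\big)\le2e^{-\lambda n/500}.\qquad∎\end{aligned}$$

Divide the lattice into $M\times M$ blocks of $b\times b$ spins, with $L=bM$. Nodes will be unions of blocks. The *contact length* of two nodes is the number of block sides they share. We ignore contacts across a periodic boundary.

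Number the bonds that cross each block side from $1$ to $b$. Call those at odd positions from $3$ to $b-2$ *candidates*. For large $b$ there are $n_b\ge b/3$ candidates per side. They are disjoint and no bond joins two of them, so each is a dimer independently with probability $p$. We *link* two nodes with contact length $a\ge1$ if at least $pan_b/2$ of the candidates between them are dimers.

**Proposition 1.** *For every $\varepsilon\in(0,1)$, there is a block size $b$ for which the following hold at all $T\le T_0$.*

*(i) A contact of length $a$ is a link with probability at least $1-\varepsilon^a$, independently of all other contacts.*

*(ii) From one copy of $\rho$, all links can be distilled simultaneously. A link of contact length $a$ yields $a$ Bell pairs with joint fidelity at least $1-\varepsilon^a$.*

*Proof.* By a Chernoff bound, the link is missing with probability at most $e^{-pan_b/8}$. If it is present, we apply Lemma 2 with $n\ge pan_b/2$. Different links use disjoint spins. Both claims follow for large $b$. ∎

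### Nodes

We now measure lengths in blocks and put $\mu=\gamma-2\in(0,1)$. The idea is to place parallel nodes of length $\ell$ at a spacing of about $\ell^\mu$. Each gap is then bridged by perpendicular nodes, and the step is repeated. One such hierarchy contains only a sparse sequence of lengths. To obtain a full power law, we place many shifted hierarchies side by side.

Define a gap $s(v)$ and a width $w(v)$ by

$$s(v)=e^v\,v^{-1/(1-\mu)},\qquad w(v)=\lceil s(v)/v\rceil .$$

The power of $v$ is chosen so that

$$s(\mu v)\asymp s(v)^\mu/v.\tag{7}$$

Fix $v_0\ge8/(1-\mu)$, depending only on $\gamma$, so large that the following hold for $v\ge v_0$:

$$\tfrac12\le(\ln s)'\le1,\qquad s(v)\ge2v,\qquad s(v/\mu)\ge10s(v),\qquad w(v/\mu)>w(v).$$

The function $w$ is nondecreasing in this range.

To *cut a rectangle at scale $v$*, we place parallel slabs of width $w(v)$ across it, along a side of length at least $10s(v)$. All gaps, including the two outer ones, must lie in $[s(v),3s(v)]$. For example, we may use gaps $\lceil s(v)\rceil$ and add the remainder to the last one. The slabs become nodes, called *wires*. The rectangles that remain are *cells of scale $v$*.

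Let $U$ be the largest integer with $2Us(U)\le M$, and let $W=s(U)$. Then $U\sim\ln M$ and $W\asymp M/U$. The *ladder layout* is built in four steps.

1. The bottom row of blocks is a wire, the *spine*. Vertical wires of width $w(U)$, the *trunks*, divide the rest into strips whose widths differ by at most one. There is one strip for each integer $i\in(\mu U,U]$. Each strip has width between $W$ and $CW$.
2. Strip $i$ is cut at scale $i$ by horizontal wires.
3. Every cell of scale $u\ge v_0/\mu$ is cut at scale $\mu u$, perpendicular to the cut that produced it. This is repeated while possible.
4. Every remaining block is a node, called a *terminal*.

We count the spine, the trunks and each round of cuts as one *generation*. There are $O(\ln\ln M)$ generations. Two wires touch only where the later one ends on a side of the earlier one. The *ladder network* consists of these nodes and the links defined above. It is planar.

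**Lemma 3.** *For large $M$, the layout has the following properties, with constants that depend only on $\gamma$.*

*(i) The number of nodes satisfies $M^2/2\le N\le M^2$.*

*(ii) The number of wires of length at least $\ell\ge1$ is at most $CN\ell^{-1-\mu}$. It is at least $cN\ell^{-1-\mu}$ if $\ell\le s(U-2)$.*

*(iii) A wire of length $\ell$, other than the spine, has adjacent gaps of at least $c\ell^\mu/\ln\ell$ and width at least $c\ell^\mu/\ln^2\ell$.*

*(iv) To each wire of length $\ell$ we can assign at least $\ell/6$ triangles of contacts, each formed by the wire and two terminals. No contact is used twice, by the same wire or by different wires.*

*Proof.* A cut at scale $v$ uses at most a fraction $2/v$ of the area it divides, and of each side it divides. Along a nested sequence of cuts, these fractions sum to at most $2/[(1-\mu)v_0]\le1/4$. The spine and trunks occupy a vanishing fraction of the blocks. Thus at least half of all blocks are terminals, which proves (i).

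By the same estimate, terminals line at least half of a long side of each wire. They come in runs along the sides of uncut cells, and these sides have length at least two. A run of length $r\ge2$ contains at least $r/3$ disjoint adjacent pairs. Each pair lies along only one side of its cell. This proves (iv).

For (iii), a wire that cuts a cell of scale $u$ has length $\asymp s(u)$, gaps of at least $s(\mu u)$ and width $w(\mu u)$. The claim follows from Eq. (7). The wires of step 2 have length $\asymp s(U)$, gaps of at least $s(\mu U)$ and width at least $w(\mu U)$, so the same argument applies. Trunks have gaps $\asymp M/\ln M$ and width $\asymp M/\ln^2M$.

For (ii), the cells of scale $u=\mu^ti$ in strip $i$ cover an area $\asymp M^2/U$. By Eq. (7), the number of wires that cut them is

$$\asymp\frac{M^2}{U\,s(u)\,s(\mu u)}\asymp\frac uU\,N\,s(u)^{-1-\mu}.\tag{8}$$

For fixed $t$, the scales $\mu^ti$ fill the window $(\mu^{t+1}U,\mu^tU]$ with spacing $\mu^t\le1$, and $\mu^t\asymp u/U$ in this window. The step down to the next window is also at most $\mu^t$. An interval $[v,v+2]$ with $v\ge v_0$ meets at most two windows. Hence it contains $O(U/v)$ scales, and $\asymp U/v$ scales if $v\le U-2$.

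Summing Eq. (8) over such an interval cancels the factor $u/U$. For $v_0/\mu\le v\le U-2$, it gives $\asymp Ns(v)^{-1-\mu}$ wires, with lengths in $[s(v),3e^2s(v)]$. The upper bound also holds for larger $v$. These counts decrease geometrically in $v$, so they can be summed.

Step 2 adds $\asymp\sum_iM/s(i)\asymp M/s(\mu U)\asymp NW^{-1-\mu}$ wires of length $\asymp W$. Step 1 adds at most $U\le NM^{-1-\mu}$ wires of length at most $M$. This proves (ii). ∎

## 3. Topological analysis of quantum networks

We write $k_X$ for the degree of node $X$ and $C_X$ for its local clustering coefficient. An event holds *with high probability* if its probability over the disorder tends to one as $L\to\infty$.

**Theorem 1.** *Fix $2<\gamma<3$ and $\delta\in(0,1)$. There is a block size $b$ such that, for all $T\le T_0$, the ladder network has $N\asymp L^2$ nodes and satisfies the following with high probability.*

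*(a) The fraction of nodes of degree at least $k$ is $\asymp k^{-(\gamma-1)}$, uniformly for $2\le k\le c\sqrt N/\ln N$.*

*(b) There is a core of at least $(1-\delta)N$ nodes, any two of which are joined by a path of at most $D_N+C$ links.*

*(c) Swapping along this path gives the two nodes a Bell pair of fidelity at least $1-\delta$. If both have degree at least $k\ge2$, it gives them at least $ck^{\gamma-2}/\ln^2k$ Bell pairs with the same joint fidelity.*

*(d) The degree correlation coefficient is negative.*

*(e) For $k$ as in (a), the average of $k_XC_X$ over the nodes of degree at least $k$ lies between $c$ and $4$.*

We prove these statements in order. We use Proposition 1 with a value $\varepsilon\le1/12$ that is fixed in the proof of (b).

**Degree distribution.** A terminal has degree at most $4$, and a wire of length $\ell$ has degree at most $4\ell$. The upper bound in (a) therefore follows from Lemma 3(ii).

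Call a wire *regular* if at least half of its assigned triangles consist entirely of links. Each triangle does so with probability at least $1-3\varepsilon\ge3/4$. By Markov's inequality, a wire is regular with probability at least $1/2$. These events are independent by Lemma 3(iv).

For each integer $\ell\le s(U-2)$, there are at least $cM^{1-\mu}$ wires of length at least $\ell$. By a Chernoff bound and a union bound, with high probability at least a quarter of them are regular, for all such $\ell$ at once. A regular wire of length $\ell$ has degree at least $\ell/6$. Taking $\ell=6k$ proves (a), since $s(U-2)\asymp\sqrt N/\ln N$.

**Path length.** For each cell, choose as its *parent* an adjacent wire of the cut that produced it. For each strip, choose an adjacent trunk. These choices give every node a route to the spine:

- A terminal moves straight across its cell to the parent, in at most $3s(v_0/\mu)$ steps.
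- A wire moves to the parent of the cell or strip that it cuts.
- A trunk moves to the spine.

The routes form a tree. A nested sequence has at most $1+\ln U/|\ln\mu|$ cuts, and $U\le\ln N$ for large $N$. Hence every route has at most $D_N/2+C$ steps.

A route begins with a bounded number of contacts of length one. Each later contact length is the width of the wire being left. These widths increase strictly, except possibly at the last step. Thus

$$\sum_{\text{contacts on a route}}\varepsilon^{a}\le C_1\varepsilon,\tag{9}$$

where $C_1$ depends only on $\gamma$. We fix $\varepsilon=\min\{1/12,\ \delta/(2C_1)\}$.

Let the core consist of the nodes whose routes contain only links. All trunk–spine contacts are links with high probability, because $U\varepsilon^{w(U)}\to0$. Let $Z$ count the nodes whose route has a missing link before it reaches a trunk. By Eq. (9), $\mathbb EZ\le\delta N/2$.

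The variable $Z$ is a sum of at most $U$ independent contributions, one per strip, each of size $O(N/U)$. Its variance is therefore $O(N^2/U)=o(N^2)$. By Chebyshev's inequality, $Z\le\delta N$ with high probability. This proves (b).

**Fidelity.** The tree path between two core nodes lies within their two routes. The projectors onto the ideal states of different links commute. By a union bound, Proposition 1(ii) and Eq. (9), the joint fidelity of all links on the path is at least $1-2C_1\varepsilon\ge1-\delta$. Swapping maps the ideal state to ideal end-to-end Bell pairs, and it cannot decrease the fidelity.

The number of pairs delivered is the smallest contact length on the path. A node of degree at least $k>4$ is a wire of length at least $k/4$. By Lemma 3(iii), all contacts on its route have length at least $ck^\mu/\ln^2k$. This proves (c).

**Degree correlations.** Let $E$ be the set of links. The degree correlation coefficient [16] has the sign of

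$$\frac1{|E|}\sum_{XY\in E}k_Xk_Y-\Big(\frac1{2|E|}\sum_Xk_X^2\Big)^2.\tag{10}$$

Planarity and (a) give $|E|\asymp M^2$. Lemma 3(ii) and (a) give $\sum_Xk_X^2=M^{3-\mu+o(1)}$. The second term of Eq. (10) is thus $M^{2-2\mu+o(1)}$.

In the first sum, links that involve a terminal contribute at most $4\sum_Xk_X^2$. We charge every other link to its earlier wire.

Consider one side of a wire of length $\ell$, facing a gap $g$. For the spine, take $g=M$. The wires that end on this side have lengths $\ell'\le g$. Their own gaps lie along this side, and within one generation each gap is counted at most twice. By Lemma 3(iii), $\sum\ell'^{\mu}\le C\ell\ln M$ in each generation. The total length of these wires is therefore at most $\ell g^{1-\mu}M^{o(1)}$. The side contributes at most

$$\ell^2g^{1-\mu}M^{o(1)}=(\ell g)\,\ell g^{-\mu}M^{o(1)}\le(\ell g)\,M^{1-\mu^2+o(1)},$$

where we used $g\ge c\ell^\mu/\ln M$ and $\ell\le M$.

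The areas $\ell g$ sum to at most $2M^2$ in each generation. Hence the first term of Eq. (10) is at most $M^{1-\mu^2+o(1)}$. Since $1-\mu^2<2-2\mu$, this proves (d).

**Clustering.** By planarity, the $k\ge2$ neighbors of a node share at most $2k-3$ links. Thus $k_XC_X\le4$. A regular wire of length $\ell$ lies in at least $\ell/12$ triangles and has degree at most $4\ell$, so it has $k_XC_X\ge1/24$. By the proof of (a), regular wires form at least a fixed fraction of the nodes of degree at least $k$. This proves (e), which is the $C\sim1/k$ law of hierarchical networks [17], and completes the proof of Theorem 1. ∎

### Robustness

Robustness against random link failures was anticipated in Ref. [5]. For the ladder network it holds at every failure rate below one.

**Proposition 2.** *Keep each link independently with probability $q>0$. For every $\eta>0$ there is a $c>0$ such that, for large $L$, a connected component of at least $cN$ nodes remains with probability at least $1-\eta$.*

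*Proof.* Each contact is now a link independently, with probability at least $q'=q(1-\varepsilon)$.

Consecutive wires of step 2 are bridged by at least $cW/s(\mu U)=M^{1-\mu-o(1)}$ disjoint paths of two contacts. Each trunk touches at least $cU$ wires of step 2 in each adjacent strip. By a union bound, all these wires and all trunks lie in one component with high probability.

Call a cell of scale $u\ge v_0/\mu^2$ *sound* if consecutive wires of its cut are joined by paths of two links, and at least one of them is linked to the parent of the cell. The cut has between $ce^{(1-\mu)u}$ and $Ce^{u/\mu}$ wires. Each consecutive pair is bridged by at least $ce^{(1-\mu)u}$ wires of the next cut. The cell is therefore unsound with probability at most

$$Ce^{u/\mu}\exp\big(-cq'^2e^{(1-\mu)u}\big).$$

Choose a constant $u_1$ so large that, for every $u\ge u_1$, these bounds sum to at most $\eta/3$ over the scales $u,u/\mu,u/\mu^2,\dots$.

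At least $cN$ wires cut cells with scales in $[u_1,u_1+2]$, by the proof of Lemma 3(ii). Such a wire is connected to a wire of step 2 whenever all cells that contain it are sound. By Markov's inequality, at least half of them are so connected with probability at least $1-2\eta/3$. ∎

### Lower bounds on path length

We next show that no other arrangement of nodes improves on Theorem 1(b). The design principle of Ref. [5] is to prescribe a power law for the boundary lengths of the nodes. We assume only the corresponding upper bound, which the ladder layout satisfies by Lemma 3(ii). Lengths are again in lattice units. As in Refs. [8, 9], the proof uses a doubly exponential sequence of scales, but here the layout is arbitrary.

**Theorem 2.** *Let $2<\gamma<3$. Consider $N$ disjoint nodes, each consisting of the sites inside a simple closed curve of the dual lattice. Suppose that for every $\ell$, at most $BN\ell^{-(\gamma-1)}$ nodes have perimeter at least $\ell$. Suppose also that linked nodes are within distance $R$ of each other. Then for every $\delta>0$ and large $N$, at most $\delta N^2$ pairs of nodes have network distance below $D_N-C$, where $C=C(\gamma,B,R,\delta)$.*

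*Proof.* Mark one site $z_X$ in each node $X$. For a constant $y_0\ge\max\{R,2\}$, define

$$y_{t+1}=(2^ty_0\,y_t)^{1/\mu}\ge2y_t .$$

Call $X$ *exceptional* if its perimeter exceeds $y_0$, or if, for some $t\ge0$, the site $z_X$ is within $4y_t$ of the boundary of a node whose perimeter exceeds $y_{t+1}$.

The perimeters that exceed $y$ sum to at most $(1+1/\mu)BNy^{-\mu}$. A curve of length $\ell\ge y_t$ has $O(\ell y_t)$ sites within distance $4y_t$. The number of exceptional nodes is therefore at most

$$BNy_0^{-1-\mu}+CBN\sum_{t\ge0}y_t\,y_{t+1}^{-\mu}=O(BN/y_0).$$

We choose $y_0$ so that this is at most $\delta N/3$.

If $X$ is not exceptional, we claim that every node within $t$ links of $X$ lies entirely within $3y_t$ of $z_X$. This holds for $t=0$. Assume it for $t$, and let $Y\ne X$ be within $t+1$ links of $X$. Then $Y$ has a site within $3y_t+R\le4y_t$ of $z_X$. Since $z_X\notin Y$, the boundary of $Y$ also comes this close. Its perimeter is thus at most $y_{t+1}$. Hence $Y$ lies within $4y_t+y_{t+1}\le3y_{t+1}$ of $z_X$, as claimed.

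The increments

$$\mu^{t+1}\ln y_{t+1}-\mu^t\ln y_t=\mu^t\ln(2^ty_0)$$

are summable, so $\ln y_t\le C\mu^{-t}$. It follows that $y_t\le N^{1/4}$ for some integer $t\ge D_N/2-C$.

If two non-exceptional nodes are within $2t$ links of each other, some node is within $t$ links of both. Their marked sites are then within $6N^{1/4}$ of each other. There are only $O(N^{3/2})$ such pairs, and at most $2\delta N^2/3$ pairs involve an exceptional node. ∎

Theorems 1 and 2 show that the optimal typical distance is $D_N+O(1)$. We finally show that disks cannot reach it, even when some long links are allowed.

**Theorem 3.** *Let $\eta>0$, and consider $N\ge L^{1+\eta}$ disjoint disks of radius at least one on the $L\times L$ lattice. Draw each link as a shortest segment between its two disks. Suppose that for every $j\ge0$, each ball of radius $2^j$ meets at most $K$ segments with length in $(2^j,2^{j+1}]$, where $K\ge2$. Then every node has only $o(N)$ nodes within $c\ln N/\ln K$ links, where $c=c(\eta)>0$.*

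*Proof.* Call the boundary circles, and the segments longer than one, *objects*. An object has class $j$ if its diameter lies in $(2^j,2^{j+1}]$. Only classes with $1\le2^j\le2L$ occur, and we restrict all indices to this range. Since the disks are disjoint, a ball of radius $2^j$ meets $O(K)$ objects of class $j$.

Let $\Gamma_0$ be the circle of the starting node. Form $\Gamma_{t+1}$ by adding all objects within distance one of $\Gamma_t$. The circles of all nodes within $t$ links belong to $\Gamma_{2t}$. Let $n_j(t)$ be the least number of balls of radius $2^j$ that cover $\Gamma_t$.

The new objects of class below $j$ lie within $2^j+1$ of $\Gamma_t$. Together with $\Gamma_t$, they are covered by $O(n_j(t))$ balls of radius $2^j$. There are $O(Kn_i(t))$ new objects of class $i\ge j$, and each is covered by $O(2^{i-j})$ such balls. Therefore

$$n_j(t+1)\le CK\sum_{i\ge j}2^{i-j}n_i(t).$$

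Set $\Phi(t)=\max_j2^{(1+\eta/2)j}n_j(t)$. Then $\Phi(0)\le CL^{1+\eta/2}$, and

$$\Phi(t+1)\le CK\,\Phi(t)\sum_{r\ge0}2^{-\eta r/2}=C_\eta K\,\Phi(t).$$

A unit ball meets a bounded number of disks. The number of nodes within $t$ links is thus at most

$$Cn_0(2t)\le CL^{1+\eta/2}(C_\eta K)^{2t}.$$

Since $N\le L^2$, this is $O(L^{1+3\eta/4})=o(N)$ for $t\le c\ln N/\ln K$ with $c$ small enough. ∎

If radii are drawn independently from a power law with exponent $\gamma\in(2,3)$, then $N$ disks have total area $N^{2/(\gamma-1)+o(1)}$ with high probability. Covering a fixed fraction of the lattice, as in Ref. [5], gives $N=L^{\gamma-1+o(1)}$. Theorem 3 then applies however the disks are packed.

For links of bounded range, $K$ is a constant, and typical distances are at least $c\ln N$. Critical SDRG clusters have unbounded range. Scale invariance suggests that $K$ is at most a power of $\ln L$ for them, which would give distances of at least $c\ln N/\ln\ln N$. We have not proved this property of the SDRG.

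## 4. Discussion and conclusions

We have shown that the exact low-temperature states of the two-dimensional RTIM support complex quantum networks. These networks are planar and use only nearest-neighbor entanglement. Nevertheless, their typical distance equals that of non-spatial random scale-free networks, up to an additive constant. Elongated nodes provide the short paths. Their growing widths make the errors along a path summable, so a single path suffices for communication at any system size.

The restriction on $\gamma$ reflects a real limitation. For $\gamma>3$, the hypotheses of Theorem 2 bound every perimeter by $(BN)^{1/(\gamma-1)}$. Typical pairs of nodes are at least $c\sqrt N$ apart in space, so their network distance is at least of order $N^{1/2-1/(\gamma-1)}$. Such networks are not even small-world.

Our results concern scaling, and the constants are not practical. For uniformly distributed couplings, the dimers defined by Eq. (3) are very rare, so the block size we certify is very large. However, Section 3 uses the magnet only through Proposition 1. A sharper link estimate, or another spin system with the same link properties, can be substituted directly. Noisy local operations and couplings bounded away from zero require further work.

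We also do not claim a giant component under random *node* failures. Planarity is an obstacle here, since local limits of finite planar graphs have a site percolation threshold bounded away from zero [18]. A weaker statement follows from Theorem 1(b). If each node survives independently with probability $q$, two core nodes stay connected with probability at least $q^{D_N+C}$, which decays only as a power of $\ln N$. Multilayer and three-dimensional lattices, where nodes can pass over each other, are natural settings in which to seek full robustness together with optimal path length.

## Data availability

All results are analytical. No numerical data were generated.

## References

[1] S. Wehner, D. Elkouss and R. Hanson, Quantum internet: A vision for the road ahead. *Science* **362**, eaam9288 (2018).

[2] R. Cohen and S. Havlin, Scale-free networks are ultrasmall. *Phys. Rev. Lett.* **90**, 058701 (2003).

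[3] R. van der Hofstad, G. Hooghiemstra and D. Znamenski, Distances in random graphs with finite mean and infinite variance degrees. *Electron. J. Probab.* **12**, 703 (2007).

[4] S. Brito, A. Canabarro, R. Chaves and D. Cavalcanti, Statistical properties of the quantum internet. *Phys. Rev. Lett.* **124**, 210501 (2020).

[5] R. T. C. Chepuri and I. A. Kovács, Complex quantum network models from spin clusters. *Commun. Phys.* **6**, 271 (2023); arXiv:2210.15838.

[6] J. S. Andrade, H. J. Herrmann, R. F. S. Andrade and L. R. da Silva, Apollonian networks. *Phys. Rev. Lett.* **94**, 018702 (2005); J. P. K. Doye and C. P. Massen, Self-similar disk packings as model spatial scale-free networks. *Phys. Rev. E* **71**, 016128 (2005).

[7] G. Pete, Á. Timár, S. Ö. Stefánsson, I. Bonamassa and M. Pósfai, Physical networks as network-of-networks. *Nat. Commun.* **15**, 4882 (2024).

[8] M. Hilário and D. Ungaretti, Euclidean and chemical distances in ellipses percolation. arXiv:2103.09786 (2021).

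[9] P. Gracar and M. Korfhage, Chemical distance in the Poisson Boolean model with regularly varying diameters. arXiv:2503.18577 (2025).

[10] F. Radicchi, Enabling quantum communication in ultra-large-scale networks. arXiv:2606.08326 (2026).

[11] D. Harley and R. König, Fault-tolerant one-shot entanglement generation with constant-sized quantum devices in the plane. arXiv:2604.05870 (2026).

[12] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, 1997), Section 5.3. The inequality is due to Roepstorff, Araki and Sewell.

[13] C. H. Bennett, H. J. Bernstein, S. Popescu and B. Schumacher, Concentrating partial entanglement by local operations. *Phys. Rev. A* **53**, 2046 (1996).

[14] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Mixed-state entanglement and quantum error correction. *Phys. Rev. A* **54**, 3824 (1996).

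[15] A. R. Calderbank and P. W. Shor, Good quantum error-correcting codes exist. *Phys. Rev. A* **54**, 1098 (1996).

[16] M. E. J. Newman, Assortative mixing in networks. *Phys. Rev. Lett.* **89**, 208701 (2002).

[17] E. Ravasz and A.-L. Barabási, Hierarchical organization in complex networks. *Phys. Rev. E* **67**, 026112 (2003).

[18] R. Peled, On the site percolation threshold of circle packings and planar graphs. arXiv:2001.10855 (2020).
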